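\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\SL}{\mathbb L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The full 2-weight problem for Poisson-Laguerre]{The full 2-weight problem for Poisson-Laguerre maximal operators}
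\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize all pairs of weights $(w,v)$ for which the maximal operator $\sup_{0<t\le t_0}|e^{-t\sqrt L}f|$ of a Laguerre operator $L$ on the half-line maps $L^p(w)$ into $L^p(v)$, for $1<p<\infty$ and $0<t_0\le\infty$. We also decide when $v$ can be taken in the same integrability class as $w$: this is not always possible, and the exact condition is of $L\log L$ type. Both results come from a two-sided pointwise estimate of the maximal operator by elementary one-sided operators.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\al>-1$, $m\ge0$ and $\nu>0$. On $\Rp=(0,\infty)$ consider the Laguerre operator
\[
\SL=-y\,\partial_{yy}-(\al+1-y)\,\partial_y+m ,
\]
whose eigenfunctions are the Laguerre polynomials, orthogonal for $d\gamma=\gamma(y)\,dy$ with $\gamma(y)=y^\al e^{-y}$. Its Poisson-type integrals and their maximal operator are
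\[
P_tf=\frac{t^{2\nu}}{4^\nu\Gamma(\nu)}\int_0^\infty e^{-\frac{t^2}{4u}}\,e^{-u\SL}f\,\frac{du}{u^{1+\nu}},
\qquad P^*_{t_0}f=\sup_{0<t\le t_0}|P_tf| .
\]
For $\nu=1/2$ we have $P_t=e^{-t\sqrt\SL}$. We allow $t_0=\infty$, meaning the supremum over all $t>0$. This paper is about the inequality
\begin{equation}\label{2w}
\|P^*_{t_0}f\|_{L^p(v)}\le C\,\|f\|_{L^p(w)},\qquad 1<p<\infty,
\end{equation}
where $w,v$ are weights, that is, measurable functions which are positive and finite a.e.

Garrig\'os, Hartzstein, Signes and Viviani \cite{GHSV} found the weights $w$ for which \eqref{2w} holds with \emph{some} $v$. Let $\Phi=\phi\,\gamma$, where
\[
\phi(y)=\frac{(1+y)^{-m}}{[\log(e+y)]^{1+\nu}}\ \text{ if } m>0,\qquad
\phi(y)=\frac1{[\log(e+y)]^{\nu}}\ \text{ if } m=0,
\]
and write $w\in D_p(\Phi)$ if $\int w^{1-p'}\Phi^{p'}dy<\infty$. Their Theorem 1.2 says that, for $t_0<\infty$, such a $v$ exists if and only if $w\in D_p(\Phi)$, and that one may then take $v\in D_{p+\varepsilon}(\Phi)$ for any given $\varepsilon>0$. This leaves two questions.

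\begin{problem}\label{Pb1} Find all the pairs $(w,v)$ which satisfy \eqref{2w}.\end{problem}
\begin{problem}\label{Pb2} For which $w$ can one take $\varepsilon=0$?\end{problem}

Problem \ref{Pb1} is singled out in \cite{GHSV} as the harder question, and likewise in \cite{Gar} for the Hermite operator studied in \cite{GHSTV}. The other results we know of are partial. Muckenhoupt \cite{Mu69} treated $w=v=\gamma$. Sufficient one-weight conditions for Laguerre functions appear in Nowak \cite{Now} and Bui \cite{Bui}. For the related Ornstein-Uhlenbeck heat maximal operator, Kriegler and Moukambi \cite{KM} recently characterized the one-weight inequality for the local part, and gave sufficient conditions for the whole operator.

We solve both problems, for all values of the parameters. The answers are best written in the coordinate
\[
\theta(y)=\tfrac1{\al+1}\log(1+y^{\al+1}),\qquad d\theta=\theta'(y)\,dy=\frac{y^\al\,dy}{1+y^{\al+1}} .
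\]
Note that $e^{\theta(y)}\approx1+y$, and that $d\gamma=E\,d\theta$ with $E(y)=(1+y^{\al+1})e^{-y}$. \emph{We always write $\xi=\theta(x)$, $\eta=\theta(y)$, $\zeta=\theta(z)$.} For a positive measure $\mu$ on $\Rp$ and $0<H\le\infty$, define
\[
\cM^-_H\mu(x)=\sup_{0<y<x,\ \xi-\eta\le H}\frac{\mu(y,x)}{\xi-\eta},\qquad
\cK^-\mu(x)=\int_0^x\frac{d\mu(y)}{(1+\xi-\eta)^{1+\nu}} ,
\]
and define $\cM_H^+$, $\cK^+$ in the same way with $y>x$ and $\eta-\xi$. A function $F$ is identified with the measure $F\,d\theta$. Put
\[
\begin{array}{lll}
\cT^\pm=\cM_1^\pm+\cK^\pm, & \kappa(y)=[\log(e+y)]^{-\nu}, &\text{if } t_0<\infty,\\[2pt]
\cT^\pm=\cM_\infty^\pm, & \kappa(y)=1, &\text{if } t_0=\infty .
\end{array}
\]
Finally, let $a_-=e^{m\theta}\approx(1+y)^m$ and $a_+=Ee^{-m\theta}\approx(1+y)^{\al+1-m}e^{-y}$. To a pair of weights we attach the measures
\[
d\sigma_\pm=(a_\pm\theta')^{p'}w^{1-p'}\,dy,\qquad d\omega_\pm=a_\pm^{-p}\,v\,dy .
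\]

\begin{theorem}\label{th1}
Let $1<p<\infty$ and $0<t_0\le\infty$. Then \eqref{2w} holds if and only if $\sigma_\pm,\omega_\pm$ are finite on bounded intervals, and there is $C$ such that, for both signs, all bounded intervals $I\subset\Rp$ and all $r>0$:
\begin{enumerate}
\item[(i)] $\displaystyle\int_I\big[\cT^\pm(\chi_I\sigma_\pm)\big]^p\,d\omega_\pm\le C\,\sigma_\pm(I)$;
\item[(ii)] in case $t_0<\infty$, $\ \displaystyle\int_I\big[\cK^\mp(\chi_I\omega_\pm)\big]^{p'}d\sigma_\pm\le C\,\omega_\pm(I)$;
\item[(iii)] in case $m=0$,
\[
\sigma_+(0,r)^{p-1}\int_r^\infty\kappa^p\,d\omega_-\;+\;\omega_-(0,r)\Big(\int_r^\infty\kappa^{p'}d\sigma_+\Big)^{p-1}\le C .
\]
\end{enumerate}
\end{theorem}

For a single weight and the full maximal operator, the conditions become of Muckenhoupt type.

\begin{corollary}\label{cor}
Let $1<p<\infty$ and $v=w$. Then $P^*_\infty$ is bounded on $L^p(w)$ if and only if, for all $0<x<y<z$,
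\begin{equation}\label{Ap}
\sigma_-(x,y)^{p-1}\,\omega_-(y,z)+\omega_+(x,y)\,\sigma_+(y,z)^{p-1}\le C\,(\zeta-\xi)^p ,
\end{equation}
and, in case $m=0$, both $w$ and $w^{1-p'}\gamma^{p'}$ are integrable on $\Rp$.
\end{corollary}

We turn to Problem \ref{Pb2}. Let $J_j=\{y: j\le\theta(y)<j+1\}$ for $j\ge0$. If $F\ge0$ is $d\theta$-integrable, set
\[
\ell_F=\log\big(e+F/F_{J_j}\big)\ \text{ on } J_j,\qquad F_{J_j}=\int_{J_j}F\,d\theta,
\]
with the convention $0/0=0$.

\begin{theorem}\label{th2}
Let $1<p<\infty$, $t_0<\infty$ and $S=w^{1-p'}\Phi^{p'}/\theta'$. The following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{2w} holds for some $v\in D_p(\Phi)$;
\item[(b)] $P^*_{t_0}$ is bounded from $L^p(w)$ to $L^1(\Phi)$;
\item[(c)] $w\in D_p(\Phi)$ and $\int w^{1-p'}(\Phi\,\ell_S)^{p'}\,dy<\infty$.
\end{enumerate}
When they hold, a weight as in {\rm(a)} is given explicitly by \eqref{V} below.
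\end{theorem}

Condition (c) is strictly stronger than $w\in D_p(\Phi)$ (Example \ref{ex}), so the $\varepsilon$ in \cite[Theorem 1.2]{GHSV} cannot be removed in general.

The uniform estimate of $P^*_{t_0}f(x)$ in \cite{GHSV} is an upper bound which loses factors depending on $x$. That is harmless if $v$ can be chosen, but not if $v$ is given. Our main tool is an estimate with no loss. Let
\[
\cH f(x)=\int_0^\infty\kappa(x\vee y)f(y)\,d\gamma(y)\ \text{ if } m=0,\qquad \cH f=0\ \text{ if } m>0 .
\]

\begin{theorem}\label{th3}
Let $0<t_0\le\infty$. For all measurable $f\ge0$ and all $x>0$,
\begin{equation}\label{main}
P^*_{t_0}f(x)\approx\frac{\cT^-(a_-f)(x)}{a_-(x)}+\frac{\cT^+(a_+f)(x)}{a_+(x)}+\cH f(x).
\end{equation}
\end{theorem}

For large $x$, the first term contains the averages $\frac1h\int_{x-h}^xf$ and the second the averages $\frac1h\int_x^{x+h}e^{x-y}f(y)\,dy$, with $h\le x/2$. The asymmetry is caused by the drift of $\SL$; a similar displacement is visible in the Ornstein-Uhlenbeck kernel bounds of Liu and Sj\"ogren \cite{LS}. We never estimate the kernel of $P_t$. Instead we compare $P^*_{t_0}$ with resolvents, whose kernels factor into solutions of an ordinary differential equation. This step is one-dimensional, and we make no claim in higher dimensions.

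Section \ref{S2} contains the testing theorem that we need for one-sided operators, and \S\ref{S3} the resolvent estimates. The results stated above are proved in \S\ref{S4}, and carried over to the other Laguerre operators of \cite{GHSV} in \S\ref{S5}.

Constants in $\lesssim$ and $\approx$ may depend on $\al,m,\nu,p,t_0$ and on the constants in the hypotheses, but not on $f,x,y$ or the spectral parameter $\la$. We often use that $E(x)\lesssim E(y)\lesssim1$ for $y<x$.

\section{2-weight inequalities for one-sided operators}\label{S2}

In this section we work on $\R$, with $k(s)=(1+s)^{-1-\nu}$ and
\[
M_H\mu(\xi)=\sup_{0<h\le H}\frac{\mu(\xi-h,\xi)}h,\qquad K\mu(\xi)=\int_{-\infty}^\xi k(\xi-\eta)\,d\mu(\eta).
\]
We write $K^*$ for the operator with the transposed kernel.

Testing conditions are due to Sawyer \cite{Sa82,Sa88}. One-sided versions were proved in \cite{Sa86,MOT} for maximal operators, and by Lorente \cite{Lo} for integral operators. The next proposition is a variant of those results, and we claim no novelty for it. We include a proof in the form that we need, following the parallel stopping argument of Hyt\"onen \cite{Hy}.

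\begin{proposition}\label{test}
Let $1<p<\infty$, and let $\sigma,\omega$ be locally finite measures on $\R$ without atoms.
\begin{enumerate}
\item[(i)] If $\int_I[M_H(\chi_I\sigma)]^pd\omega\lesssim\sigma(I)$ for all bounded intervals $I$, then $\|M_{H/4}(f\sigma)\|_{L^p(\omega)}\lesssim\|f\|_{L^p(\sigma)}$ for $f\geq0$.
\item[(ii)] If $\int_I[K(\chi_I\sigma)]^pd\omega\lesssim\sigma(I)$ and $\int_I[K^*(\chi_I\omega)]^{p'}d\sigma\lesssim\omega(I)$ for all bounded intervals $I$, then $\|K(f\sigma)\|_{L^p(\omega)}\lesssim\|f\|_{L^p(\sigma)}$ for $f\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I_l,I_r$ be the left and right halves of $I$. In case (i) we set $c_I=1/|I|$ if $|I|\le H$, and $c_I=0$ otherwise. In case (ii) we set $c_I=k(|I|)$.

\emph{Step 1: adjacent intervals.} We claim that
\begin{equation}\label{adj}
c_I^p\,\sigma(I_l)^{p-1}\omega(I_r)\lesssim1 .
\end{equation}
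Let $I=[a,b)$ with $\sigma(I_l)>0$. Choose $x_0<\dots<x_n=b$, with $x_0$ the midpoint of $I$, so that $\sigma(a,x_j)=2^j\sigma(I_l)$ for $j<n$ and $\sigma(I)\le2^n\sigma(I_l)$. On $(x_j,x_{j+1})$, the operator applied to $\chi_{(a,x_{j+1})}\sigma$ is at least $c_I2^j\sigma(I_l)$. Testing on $(a,x_{j+1})$ gives
$c_I^p\sigma(I_l)^{p-1}\omega(x_j,x_{j+1})\lesssim2^{-j(p-1)}$, and \eqref{adj} follows by summing in $j$.

\emph{Step 2: dyadic models.} Let $\cD$ consist of the intervals of length at most $2^N$ in a translate of the dyadic grid, and define
\[
M_\cD\mu=\sup_{I\in\cD}c_I\,\mu(I_l)\chi_{I_r},\qquad K_\cD\mu=\sum_{I\in\cD}c_I\,\mu(I_l)\chi_{I_r}
\]
in cases (i) and (ii) respectively. Clearly $M_\cD\le M_H$. Also the kernel of $K_\cD$ is at most that of $K$, because the sets $I_r\times I_l$ are disjoint.

Let $0\le f\in L^p(\sigma)$, and let $\av f_J$ be its $\sigma$-average on $J$ (zero if $\sigma(J)=0$). Let $\cF$ be the family of principal intervals: it contains the intervals of length $2^N$ and, with each $F$, the maximal $J\subset F$ in $\cD$ such that $\av f_J>2\av f_F$. Denote by $\pi_\cF J$ the smallest member of $\cF$ containing $J$. Then
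\begin{equation}\label{carl}
\av f_J\le2\av f_{\pi_\cF J},\qquad\sum_{F\in\cF}\av f_F^p\,\sigma(F)\lesssim\|f\|_{L^p(\sigma)}^p .
\end{equation}
The second bound follows from the dyadic maximal theorem, since the intervals selected from $F$ occupy at most half of its $\sigma$-measure.

In case (i),
\[
[M_\cD(f\sigma)]^p\le\sum_{F\in\cF}(2\av f_F)^p\sup_{I:\,I_l\subset F}\big[c_I\sigma(I_l)\chi_{I_r}\big]^p .
\]
If $I_l\subset F$, then $I\subset F$ or $I_l=F$. By the hypothesis and \eqref{adj}, the last supremum therefore has $\omega$-integral $\lesssim\sigma(F)$. So $M_\cD$ is bounded, by \eqref{carl}.

In case (ii), take $0\le g\in L^{p'}(\omega)$, with $\omega$-averages $\av g_J$ and principal intervals $\cG$. We must bound $\sum_Ic_I\int_{I_l}f\,d\sigma\int_{I_r}g\,d\omega$. Put $F=\pi_\cF I_l$ and $G=\pi_\cG I_r$. At least one of the following holds:
\[
(0)\ F=I_l,\ G=I_r;\qquad(1)\ I\cup G\subset F;\qquad(2)\ I\cup F\subset G .
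\]
By \eqref{adj}, a term of type (0) is $\lesssim\av f_F\sigma(F)^{1/p}\av g_G\,\omega(G)^{1/p'}$. These terms are summed by H\"older's inequality and \eqref{carl}.

For type (1), fix $F$, let $\cG_F$ be the set of those $G$ which occur with it, and put $g_F=\sup_{G\in\cG_F}\av g_G\chi_G$. The corresponding terms add up to at most
\[
4\av f_F\int_FK(\chi_F\sigma)\,g_F\,d\omega\lesssim\av f_F\,\sigma(F)^{\frac1p}\Big(\sum_{G\in\cG_F}\av g_G^{p'}\omega(G)\Big)^{\frac1{p'}} .
\]
Each $G$ belongs to at most two families $\cG_F$. Indeed, if $I\subset G$ then $F=\pi_\cF G$; otherwise $G=I_r$, and $F=\pi_\cF G'$ with $G'$ the sibling of $G$. So H\"older's inequality and \eqref{carl} apply again. Type (2) is symmetric and uses the hypothesis on $K^*$. Thus $K_\cD$ is bounded.

\emph{Step 3: averaging.} Choose the translation uniformly at random in $[0,2^N)$, and let $\mathbb E$ denote the expectation. Suppose $0<d=\xi-\eta\le2^{N-1}$, and take $2^j\in[2d,4d)$. With probability $d/2^j>1/4$, some $I\in\cD$ of length $2^j$ has its midpoint between $\eta$ and $\xi$, and then $\eta\in I_l$, $\xi\in I_r$. Since $k(d)\lesssim k(4d)$, we get $K\mu\lesssim\liminf_{N\to\infty}\mathbb E\,K_\cD\mu$. Likewise, if $4h\le\min\{H,2^N\}$,
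\[
\mu(\xi-h,\xi)\le4\,\mathbb E\sum_{I\in\cD,\ |I|<4h}\mu(I_l)\chi_{I_r}(\xi)\le32\,h\;\mathbb E\,M_\cD\mu(\xi).
\]
Fatou's lemma and Minkowski's inequality complete the proof.
\end{proof}

Through the change of variable $\xi=\theta(x)$, with measures extended by zero to $\xi\le0$, the proposition applies to $\cM^-_H$ and $\cK^-$. After a reflection it applies to $\cM_H^+$ and $\cK^+$.

\section{Resolvent kernel estimates}\label{S3}

Let $\SL_0=\SL-m$ and $G_\la=\int_0^\infty e^{-\la u}e^{-u\SL_0}du$ for $\la>0$. With $\beta(y)=y^{\al+1}e^{-y}$, the equation $(\SL_0+\la)X=0$ reads
\begin{equation}\label{ode}
(\beta X')'=\la\,\gamma X .
\end{equation}
This is Kummer's equation. It has the positive solutions
\[
X_\la(y)=\sum_{n\ge0}\frac{(\la)_n}{(\al+1)_n}\frac{y^n}{n!},\qquad
Y_\la(y)=\frac1{\Gamma(\al+1)}\int_0^\infty e^{-ys}s^{\la-1}(1+s)^{\al-\la}\,ds,
\]
the first increasing and the second decreasing, and $\beta\,(X_\la'Y_\la-X_\la Y_\la')=1$; see \cite[\S\S13.2, 13.4]{DLMF}. The kernel of $G_\la$ with respect to $d\gamma$ is the classical Green function
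\[
G_\la(x,y)=X_\la(x\wedge y)\,Y_\la(x\vee y).
\]
(For every $\al>-1$, Green's identity shows that this kernel multiplies the $n$-th Laguerre polynomial by $1/(n+\la)$.) Integrating \eqref{ode} gives
\begin{equation}\label{flux}
\beta(x)X_\la'(x)=\la\int_0^xX_\la\,d\gamma,\qquad-\beta(x)Y_\la'(x)=\la\int_x^\infty Y_\la\,d\gamma .
\end{equation}

Fix $\la_0=m+1$ and $\La=2\la_0$. Let
\[
Z_\la(x,y)=\frac{e^{-\la|\xi-\eta|}}{E(x\wedge y)},\qquad Z_\la f(x)=\int_0^\infty Z_\la(x,y)f(y)\,d\gamma(y).
\]
The two propositions below treat small and large $\la$.

\begin{proposition}\label{small}
There is a function $h\ge0$, independent of $\la$, such that
\[
G_\la(x,y)\approx\frac{e^{-\la\eta}}\la+Z_\la(x,y)+h(y),\qquad0<x\le y,\quad0<\la\le2\La .
\]
\end{proposition}

\begin{proposition}\label{large}
For $f\ge0$, let
\[
Rf=\sup_{\la\ge\La}\la\,G_\la f,\qquad Nf=\cM_1^-f+E^{-1}\cM_1^+(Ef).
\]
Then $Nf\lesssim Rf\lesssim Nf+Z_{\la_0}f$.
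\end{proposition}

\subsection{Proof of Proposition \ref{small}}
Uniformly for $0<\la\le2\La$ and $n\ge1$, we have $(\la)_n/(\al+1)_n\approx\la\,n^{\la-\al-1}$. Also $\sum_{n\ge1}n^cx^n/n!\approx x^ce^x$ for $x\ge1$ and $c$ in a bounded set. Since $X_\la\approx1$ on bounded intervals, it follows that
\begin{equation}\label{X}
X_\la(x)\approx1+\la\,e^{\la\xi}/E(x),\qquad x>0 .
\end{equation}
If $\eta>1$, then $y\gtrsim1$, and
\[
Y_\la(y)=\frac{y^{-\la}}{\Gamma(\al+1)}\int_0^\infty e^{-s}s^{\la-1}\Big(1+\frac sy\Big)^{\al-\la}ds\approx\frac{e^{-\la\eta}}\la .
\]
Multiplying by \eqref{X} gives the claim, with $h(y)=0$. If $\eta\le1$, splitting the integral for $Y_\la$ at $s=1$ gives $Y_\la(y)\approx1/\la+h(y)$, with $h(y)=\int_1^\infty e^{-ys}s^{\al-1}ds$. In this range $X_\la(x)\approx Z_\la(x,y)\approx e^{-\la\eta}\approx1$, and the claim follows again. \qed

\subsection{Estimates from above for large $\la$}

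\begin{lemma}\label{mono}
Let $\la\ge\La$ and $x>0$. On $(0,x)$, the function $y\mapsto e^{-\la_0\eta}E(y)G_\la(x,y)$ is uniformly comparable to an increasing function. Moreover,
\begin{equation}\label{mass}
\la\int_0^xE(y)G_\la(x,y)\,d\theta(y)\le1,\qquad\la\int_x^\infty G_\la(x,y)\,d\theta(y)\lesssim\frac1{E(x)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $X=X_{\la_0}$, so that $X\approx e^{\la_0\theta}/E$ by \eqref{X}. The function $\beta(X_\la'X-X_\la X')$ vanishes at $0$ and has derivative $(\la-\la_0)\gamma X_\la X\ge0$. Hence $X_\la/X$ is increasing, which gives the first assertion.

By \eqref{flux}, the first expression in \eqref{mass} equals $\beta X_\la'Y_\la(x)\le1$. For the second, note that $\beta(Y_\la'X-Y_\la X')$ is negative and has derivative $(\la-\la_0)\gamma Y_\la X$. Using $X'/X\le X_\la'/X_\la$ we obtain
\[
(\la-\la_0)\,X_\la(x)\int_x^\infty Y_\la X\,d\gamma\le\big[X_\la\,\beta\,(Y_\la X'-Y_\la'X)\big](x)\le X(x).
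\]
It remains to observe that $\la-\la_0\ge\la/2$, that $X\,d\gamma\gtrsim e^{\la_0\xi}d\theta$ on $(x,\infty)$, and that $X(x)\approx e^{\la_0\xi}/E(x)$.
\end{proof}

We now prove the upper bound in Proposition \ref{large}. We have
\[
\la G_\la f(x)=\int_0^\infty\la\,G_\la(x,y)E(y)f(y)\,d\theta(y).
\]
A kernel which is monotone on one side of $x$, and largest at $x$, is a superposition of averages over intervals with endpoint $x$. On $(0,x)$, the kernel $\la G_\la(x,\cdot)E$ is comparable to an increasing function, by the lemma. On $(x,\infty)$, the kernel $\la G_\la(x,\cdot)$ is decreasing. So \eqref{mass} shows that the region $|\xi-\eta|\le1$ contributes $\lesssim Nf(x)$.

Suppose that $\xi-\eta>1$. For $\xi-1<\zeta<\xi$, the lemma gives
\[
E(y)G_\la(x,y)\lesssim e^{-\la_0(\xi-\eta)}E(z)G_\la(x,z).
\]
Integrating in $d\theta(z)$ and using \eqref{mass}, we get $\la G_\la(x,y)\lesssim Z_{\la_0}(x,y)$. Both kernels are symmetric, so this also holds if $\eta-\xi>1$. Hence $Rf\lesssim Nf+Z_{\la_0}f$.

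\subsection{Estimates from below for large $\la$}

\begin{lemma}\label{low}
If $x<y$ and $\eta-\xi\le1$, there is $\la\ge\La$ such that
\[
\la\,G_\la(x,y)\gtrsim\frac1{E(x)\,(\eta-\xi)} .
\]
\end{lemma}

\begin{proof}
Let $A=X_\la'/X_\la$ and $B=-Y_\la'/Y_\la$. Then $G_\la(z,z)=1/[\beta(A+B)](z)$, and $G_\la(x,y)=G_\la(x,x)\exp(-\int_x^yB)$. We claim that, for all $\la>0$,
\begin{align}
A(z)+B(z)&\lesssim1/\delta+\la\delta/z&&\text{if }0<\delta\le\tfrac12\min\{1,z\},\label{r1}\\
B(z)&\lesssim\la/z&&\text{if }z\ge1.\label{r2}
\end{align}
On $[z-\delta,z+\delta]$ we have $\beta\approx\beta(z)$ and $\gamma\approx\beta(z)/z$. By the mean value theorem, $X_\la'(z')\le X_\la(z)/\delta$ for some $z'\in(z-\delta,z)$. Then \eqref{ode} yields
\[
\beta X_\la'(z)=\beta X_\la'(z')+\la\int_{z'}^zX_\la\,d\gamma\lesssim\beta(z)X_\la(z)\Big(\frac1\delta+\frac{\la\delta}z\Big).
\]
The same argument on $(z,z+\delta)$ bounds $B$, and \eqref{r1} follows. Inequality \eqref{r2} follows from \eqref{flux}, since $Y_\la$ decreases and $\int_z^\infty d\gamma\lesssim\beta(z)/z$ for $z\ge1$.

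Put $d=y-x$, and note that $1+y\approx1+x$. We distinguish three cases.

\emph{Case $d\le\frac12\min\{1,x\}$.} Take $\la=\La x/d^2$. By \eqref{r1} with $\delta=d$, we have $A+B\lesssim1/d$ on $[x,y]$. Thus $G_\la(x,y)\gtrsim d/\beta(x)$, and
\begin{equation}\label{l1}
\la G_\la(x,y)\gtrsim\frac x{d\,\beta(x)}=\frac1{E(x)\,\theta'(x)\,d}\approx\frac1{E(x)(\eta-\xi)} .
\end{equation}

\emph{Case $x\ge1$, $d>\frac12$.} Take $\la=\La y/d$, so that $\la\lesssim x$. By \eqref{r1} with $\delta=\frac12$, we have $G_\la(x,x)\gtrsim1/\beta(x)$. By \eqref{r2}, $\int_x^yB\lesssim\la d/x\lesssim1$. So \eqref{l1} holds again.

\emph{Case $x<1$, $d>\frac x2$.} Now $y\lesssim1$, $E(x)\approx1$ and $\eta-\xi\approx y^{\al+1}$. Take $\la=\La(1+1/y)\approx1/y$. By \eqref{r1} with $\delta\approx y$, we have $G_\la(y,y)\gtrsim y^{-\al}$. The power series gives
\[
1\le X_\la(x)\le X_\la(y)\le\exp\big(y\max\{1,\tfrac\la{\al+1}\}\big)\lesssim1 .
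\]
Hence $\la G_\la(x,y)=\la G_\la(y,y)X_\la(x)/X_\la(y)\gtrsim y^{-\al-1}$.
\end{proof}

We can now finish the proof of Proposition \ref{large}. If $0<\eta-\xi\le1$, take $\la$ from Lemma \ref{low}. Since $G_\la(x,z)\ge G_\la(x,y)$ for $x<z<y$,
\[
Rf(x)\gtrsim\frac1{E(x)(\eta-\xi)}\int_x^yEf\,d\theta .
\]
If $0<\xi-\eta\le1$, apply Lemma \ref{low} with $x$ and $y$ interchanged. By Lemma \ref{mono}, for $y<z<x$ we have
\[
\la E(z)G_\la(x,z)\gtrsim\la E(y)G_\la(x,y)\gtrsim\frac1{\xi-\eta},
\]
and so $Rf(x)\gtrsim\frac1{\xi-\eta}\int_y^xf\,d\theta$. Taking suprema in $y$ gives $Rf\gtrsim Nf$. \qed

\section{Proofs}\label{S4}

Since $|P_tf|\le P_t|f|$, we may assume throughout that $f\ge0$.

\subsection{Proof of Theorem \ref{th3}}
Let $g_t(u)=t^{2\nu}e^{-t^2/4u}u^{-1-\nu}$ and $q_\tau(u)=\tau^\nu(\tau+u)^{-1-\nu}$. Then
\[
g_t(u)\lesssim q_{t^2}(u)\lesssim\int_0^1g_{t\sqrt s}(u)\,ds .
\]
Both inequalities are clear if $u\ge t^2$. If $u<t^2$, the first holds because $g_t\lesssim t^{-2}$, and the second because $g_{t\sqrt s}(u)\approx1/u$ for $u/2\le st^2\le u$. Consequently $P^*_{t_0}f\approx\sup_{0<\tau\le t_0^2}Q_\tau f$, where
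\[
Q_\tau f=\int_0^\infty q_\tau(u)\,e^{-u\SL}f\,du=\frac{\tau^\nu}{\Gamma(1+\nu)}\int_0^\infty\la^\nu e^{-\la\tau}\,G_{m+\la}f\,d\la .
\]
We claim that
\begin{equation}\label{red}
P^*_{t_0}f\approx Rf+
\begin{cases}
\int_0^\La\la^\nu\,G_{m+\la}f\,d\la&\text{if }t_0<\infty,\\[3pt]
\sup_{0<\la\le\La}\la\,G_{m+\la}f&\text{if }t_0=\infty .
\end{cases}
\end{equation}
For the upper bound, split the integral at $\La$, and use $G_{m+\la}f\le G_\la f$ and $\tau^\nu\int_0^\infty\la^{\nu-1}e^{-\la\tau}d\la=\Gamma(\nu)$. For the lower bound, note that $G_\la f$ decreases with $\la$, so that
\[
Q_\tau f\gtrsim(\tau s)^\nu e^{-\tau s}\,s\,G_{m+s}f\qquad\text{for all }s,\tau>0 .
\]
Taking $s=\la-m$ and $\tau=\min\{t_0^2,1\}/s$, with $\la\ge\La$, gives $P^*_{t_0}f\gtrsim Rf$. The second term in \eqref{red} is dominated by $Q_{t_0^2}f$ if $t_0<\infty$. If $t_0=\infty$, take $s=\la$ and $\tau=1/\la$.

Next we record two consequences of the definitions:
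\[
Nf\approx\sum_\pm a_\pm^{-1}\cM_1^\pm(a_\pm f),\qquad Z_{m+\la}f=\sum_\pm a_\pm^{-1}W_\la^\pm(a_\pm f),
\]
where $W^\pm_\la F(x)=\int_{\pm(y-x)>0}e^{-\la|\xi-\eta|}F(y)\,d\theta(y)$. Since $W_1^\pm\lesssim\cT^\pm$, Proposition \ref{large} shows that $Rf$ is dominated by the right side of \eqref{main}, and that it dominates the two terms with $\cM_1^\pm$.

Now insert Proposition \ref{small}, with $m+\la$ in place of $\la$, in the second term of \eqref{red}. There are three contributions.

The function $h$ contributes at most a constant times $G_\La f\lesssim Rf$.

The kernel $Z_{m+\la}$ supplies the remaining parts of $\cT^\pm$, because
\[
\int_0^\La\la^\nu W_\la^\pm F\,d\la\approx\cK^\pm F,\qquad
\cM_1^\pm F+\sup_{0<\la\le\La}\la W_\la^\pm F\approx\cM_\infty^\pm F .
\]

The kernel $e^{-(m+\la)(\xi\vee\eta)}/(m+\la)$ is $\lesssim Z_{m+\la}(x,y)$ if $m>0$. If $m=0$, its contribution is comparable to $\cH f$. Indeed, $\int_0^\La\la^{\nu-1}e^{-\la\eta}d\la\approx[\log(e+y)]^{-\nu}$ when $t_0<\infty$, and one lets $\la\to0$ when $t_0=\infty$. \qed

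\subsection{Proof of Theorem \ref{th1}}
By \eqref{main}, for each $r>0$ there is $c_r>0$ with $P^*_{t_0}f\ge c_r\int_0^rf\,d\gamma$ on $(0,r)$. So \eqref{2w} forces $v$ and, by duality, $w^{1-p'}\gamma^{p'}$ to be integrable on $(0,r)$. Equivalently, $\sigma_\pm$ and $\omega_\pm$ are finite on bounded intervals. We assume this from now on.

Again by \eqref{main}, inequality \eqref{2w} holds if and only if it holds for each of the three operators on the right. The substitution $a_\pm f\,d\theta=g\,d\sigma_\pm$ gives $\|f\|_{L^p(w)}=\|g\|_{L^p(\sigma_\pm)}$, and turns the first two inequalities into
\begin{equation}\label{Tpm}
\|\cT^\pm(g\sigma_\pm)\|_{L^p(\omega_\pm)}\lesssim\|g\|_{L^p(\sigma_\pm)} .
\end{equation}
Taking $g=\chi_I$ gives (i). If $t_0<\infty$, the adjoint of the inequality for $\cK^\pm$ gives (ii). Conversely, (i) and (ii) imply \eqref{Tpm} by Proposition \ref{test}. For $t_0<\infty$ we use here that $\cM_1^\pm\lesssim\cM_{1/4}^\pm+\cK^\pm$.

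If $m=0$, then $d\omega_-=v\,dy$, $d\sigma_+=\gamma^{p'}w^{1-p'}dy$ and
\[
\cH f(x)=\kappa(x)\int_0^xf\,d\gamma+\int_x^\infty\kappa f\,d\gamma .
\]
By Muckenhoupt's theorem \cite{Mu72}, $g\mapsto\int_0^xg$ maps $L^p(W)$ to $L^p(U)$ if and only if $\sup_r(\int_r^\infty U)(\int_0^rW^{1-p'})^{p-1}<\infty$. The same holds for $g\mapsto\int_x^\infty g$, with the two intervals interchanged. Therefore $\cH$ is bounded exactly when (iii) holds. \qed

\subsection{Proof of Corollary \ref{cor}}
For $\kappa=1$, condition (iii) says that $w$ and $w^{1-p'}\gamma^{p'}$ are integrable. The necessity of \eqref{Ap} follows from \eqref{Tpm}, with $g=\chi_{(x,y)}$ for the sign $-$ and $g=\chi_{(y,z)}$ for the sign $+$.

Conversely, assume \eqref{Ap}. Letting $x\to0$ shows that $\sigma_-$ and $\omega_+$, hence all four measures, are finite on bounded intervals. We verify (i) for the sign $-$, the other being symmetric, by the one-sided form of a well-known argument from \cite{HKN}; compare \cite{Sa86,MOT}.

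In the variable $\xi$ we have $d\omega_-=W\,d\xi$ and $d\sigma_-=W^{1-p'}d\xi$ for some weight $W$. Let $M_\omega$ be the uncentered maximal operator for the measure $\omega_-$, which is bounded on $L^{p'}(\omega_-)$. If $(\xi-h,\xi)\subset I$ and $h_j=2^{-j}h$, then \eqref{Ap} gives
\[
\sigma_-(\xi-h_j,\xi-h_{j+1})\lesssim h_j\Big(\frac{h_{j+1}}{\omega_-(\xi-h_{j+1},\xi)}\Big)^{p'-1}\le h_j\big[M_\omega(\chi_I/W)(\xi)\big]^{p'-1}.
\]
Summing in $j\ge0$, we get $[\cM^-_\infty(\chi_I\sigma_-)]^p\lesssim[M_\omega(\chi_I/W)]^{p'}$ on $I$. The $\omega_-$-integral of the right side is $\lesssim\int_IW^{1-p'}d\xi=\sigma_-(I)$. \qed

\subsection{Proof of Theorem \ref{th2}}
We work in the variable $\xi$, so that $J_j=[j,j+1)$. Put
\[
F=\phi Ef,\qquad\widetilde PF=\phi E\,P^*_{t_0}f,\qquad V=v^{1-p'}\Phi^{p'}/\theta' .
\]
Then $\|P^*_{t_0}f\|_{L^1(\Phi)}=\int\widetilde PF\,d\xi$, and \eqref{2w} becomes
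\begin{equation}\label{SV}
\int(\widetilde PF)^p\,V^{1-p}\,d\xi\lesssim\int F^pS^{1-p}\,d\xi=\|f\|^p_{L^p(w)} .
\end{equation}
Moreover, $w\in D_p(\Phi)$ means $\int S\,d\xi<\infty$, and $v\in D_p(\Phi)$ means $\int V\,d\xi<\infty$. Define the positive linear operator
\[
\cR F=\phi E\,\Big(\sum_\pm a_\pm^{-1}\cK^\pm(a_\pm f)+\cH f\Big).
\]

\begin{lemma}\label{L1}
For $F\ge0$ we have $\int\cR F\,d\xi\lesssim\int F\,d\xi$, and
\begin{equation}\label{Pt}
\cM_1^+F+\chi_{J_0\cup J_1}\cM_1^-F\lesssim\widetilde PF\lesssim\cM_1^+F+\cM_1^-F+\cR F .
\end{equation}
If $F$ is integrable, then $\int F\ell_F\,d\xi\lesssim\int\widetilde PF\,d\xi$.
\end{lemma}

\begin{proof}
We have $\phi E/a_+\approx(1+\xi)^{-c}$, with $c=1+\nu$ if $m>0$ and $c=\nu$ if $m=0$. The function $\phi E/a_-$ is comparable to a decreasing one, and is $\approx1$ on $J_0\cup J_1$. So \eqref{Pt} follows from \eqref{main}.

The $\cK^-$ part of $\cR$ has kernel $\lesssim k(|\xi-\eta|)$, which is integrable. The $\cK^+$ part has kernel comparable to $(\frac{1+\eta}{1+\xi})^ck(\eta-\xi)$, for $0<\xi<\eta$. Splitting at $\xi=\eta/2$, its integral in $\xi$ is
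\[
\lesssim1+(1+\eta)^{c-1-\nu}\int_0^{\eta/2}(1+\xi)^{-c}\,d\xi\lesssim1
\]
for both values of $c$. Finally, $\cH f\le\int F\,d\xi$ and $\int\phi E\,d\xi=\int\Phi\,dy<\infty$. This proves the bound for $\cR$.

The last assertion is a one-sided form of Stein's $L\log L$ theorem \cite{St}. Let $g=F\chi_{J_j}$ with $j\ge1$, and let $s>F_{J_j}=\int g$. An average of $g$ can exceed $s$ only on an interval of length less than $1$. So $\Omega_s=\{\cM_1^+g>s\}$ is also the level set of the unrestricted right maximal function on $\R$, and it lies in $[j-1,j+1]$. The rising sun lemma of F.~Riesz gives
\[
|\Omega_s|=\frac1s\int_{\Omega_s}g\ge\frac1s\int_{\{g>s\}}g .
\]
Integrating over $s>F_{J_j}$, and using also $\cM_1^+g\ge g$ a.e., we obtain $\int_{j-1}^{j+1}\cM_1^+F\gtrsim\int_{J_j}F\ell_F$. For $j=0$, the same argument gives $\int_0^2\cM_1^-F\gtrsim\int_{J_0}F\ell_F$. Now sum in $j$ and use \eqref{Pt}.
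\end{proof}

\emph{{\rm(a)} implies {\rm(b)}.} This is H\"older's inequality.

\emph{{\rm(b)} implies {\rm(c)}.} Since $\widetilde PF\gtrsim F$ a.e., (b) and duality give $\int S<\infty$. Apply Young's inequality $ab\le a\log(e+a)+e^b$ on $J=J_j$, with $a=F/F_J$ and $b=\ell_S$. As $\int_Je^{\ell_S}=e+1$, we get $\int_JF\ell_S\lesssim\int_JF\ell_F$. By Lemma \ref{L1} and (b),
\[
\int F\ell_S\,d\xi\lesssim\Big(\int F^pS^{1-p}\,d\xi\Big)^{1/p}\qquad\text{for all }F\ge0 .
\]
By duality $\int S\,\ell_S^{p'}d\xi<\infty$, which is (c).

\emph{{\rm(c)} implies {\rm(a)}.} Let $M$ be the uncentered Hardy-Littlewood maximal operator in the variable $\xi$, and let $J_j^*=[j-1,j+2)\cap\Rp$. Define
\begin{equation}\label{V}
\begin{gathered}
V_j=M\big(\chi_{J_j}S\,\ell_S^{p'-1}\big),\qquad V=\cR S+\sum_{j\ge0}\chi_{J_j^*}V_j,\\
v=\Phi^p\,(\theta'V)^{1-p}.
\end{gathered}
\end{equation}
Carleson and Jones \cite{CJ}, and \cite{GHSV} after them, also build the second weight from a maximal function. The difference here is the logarithm placed inside it. We shall prove that, uniformly in $j$,
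\begin{gather}
\int_{J_j^*}V_j\lesssim\int_{J_j}S\,\ell_S^{p'},\label{V1}\\
\int_{J_j^*}\big[\cM_\infty^\pm(F\chi_{J_j})\big]^pV_j^{1-p}\lesssim\int_{J_j}F^pS^{1-p}.\label{V2}
\end{gather}
Both are invariant under multiplying $S$ by a constant. So we may assume $S_{J_j}=1$, and then $\ell_S=\log(e+S)$ on $J_j$ and $V_j\ge1/3$ on $J_j^*$. We use the standard inequality
\begin{equation}\label{wiener}
\int_\Omega Mg\lesssim|\Omega|+\int g\log(e+g),\qquad g\ge0,\quad\Omega\subset\R .
\end{equation}
With $g=\chi_{J_j}S\ell_S^{p'-1}$ and $\Omega=J_j^*$, it gives \eqref{V1}.

For \eqref{V2} we apply Proposition \ref{test}(i) with $H=\infty$, $d\sigma=\chi_{J_j}S\,d\xi$ and $d\omega=\chi_{J_j^*}V_j^{1-p}d\xi$. Given an interval $I$, put $S_I=S\chi_{I\cap J_j}$ and $\Omega=\{MS_I>1\}$. The weak $(1,1)$ inequality gives $|\Omega|\lesssim\sigma(I)$, and also
\[
\int_{\Omega^c}(MS_I)^p\,d\omega\lesssim\int_0^1s^{p-1}\,\frac{\sigma(I)}s\,ds\lesssim\sigma(I).
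\]
Since $S=(S\ell_S^{p'-1})^{1/p'}(S/\ell_S)^{1/p}$, H\"older's inequality gives $(MS_I)^p\le V_j^{p-1}M(S_I/\ell_S)$. Hence, by \eqref{wiener},
\[
\int_\Omega(MS_I)^p\,d\omega\le\int_\Omega M(S_I/\ell_S)\lesssim|\Omega|+\int\frac{S_I}{\ell_S}\log(e+S)\lesssim\sigma(I).
\]
So the testing condition holds for both signs, and \eqref{V2} follows.

By (c), \eqref{V1} and Lemma \ref{L1}, $V$ is integrable, that is, $v\in D_p(\Phi)$. To prove \eqref{SV} we use \eqref{Pt}. We have
\[
\cM_1^\pm F\le\sum_j\chi_{J_j^*}\,\cM^\pm_\infty(F\chi_{J_j}),
\]
with at most three nonzero terms at each point, so \eqref{V2} controls the maximal terms. For the linear term, H\"older's inequality gives $(\cR F)^p\le(\cR S)^{p-1}\cR(F^pS^{1-p})$. Therefore
\[
\int(\cR F)^pV^{1-p}\le\int\cR(F^pS^{1-p})\lesssim\int F^pS^{1-p}.
\]
This proves \eqref{SV}, and with it the theorem. \qed

\begin{example}\label{ex}
Let $w_b(y)=\Phi(y)^p\,[\,y\,(1+|\log y|)^b\,]^{p-1}$. Then $S\,d\theta=(1+|\log y|)^{-b}\,dy/y$, so $w_b\in D_p(\Phi)$ if and only if $b>1$. In that case $\ell_S\approx1+|\log y|$ on $J_0$, and $\ell_S\approx1$ elsewhere. Thus (c) holds if and only if $b>1+p'$. For $1<b\le1+p'$, the weight $w_b$ has a partner $v$ in every class $D_{p+\varepsilon}(\Phi)$, by \cite{GHSV}, but none in $D_p(\Phi)$.
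\end{example}

\section{Transference to other Laguerre type systems}\label{S5}

Let $\mu\ge-(\al+1)$ and $m=(\al+1+\mu)/2$. Each of the four other operators $\mathcal A$ considered in \cite{GHSV} has eigenfunctions $b(x)L_n^\al(x^d)$ and eigenvalues $d^2(n+m)$, where $L_n^\al$ are the Laguerre polynomials and $b,d$ are as follows (see \cite[\S7]{GHSV}).

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
operator $\mathcal A$&$b(x)$&$d$\\\hline
$-\partial_{xx}+x^2+(\al^2-\frac14)x^{-2}+2\mu$&$x^{\al+1/2}e^{-x^2/2}$&$2$\\\hline
$-\partial_{xx}-\frac{2\al+1}x\partial_x+x^2+2\mu$&$e^{-x^2/2}$&$2$\\\hline
$-x\partial_{xx}-\partial_x+\frac14(x+\frac{\al^2}x)+\frac\mu2$&$x^{\al/2}e^{-x/2}$&$1$\\\hline
$-x\partial_{xx}-(\al+1)\partial_x+\frac x4+\frac\mu2$&$e^{-x/2}$&$1$\\\hline
\end{tabular}
\end{center}

If $f(x)=b(x)g(x^d)$, the subordination formula gives $P_t^{\mathcal A}f(x)=b(x)\,(P_{dt}\,g)(x^d)$. Thus Theorem \ref{th3} yields a two-sided pointwise estimate for the maximal operator of $\mathcal A$.

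Given a weight $w$, define $\widetilde w$ by $\widetilde w(y)\,dy=b(x)^pw(x)\,dx$, with $y=x^d$. The pair $(w,v)$ satisfies \eqref{2w} for $\mathcal A$ if and only if $(\widetilde w,\widetilde v)$ satisfies it for $\SL$, with $d\,t_0$ in place of $t_0$. Moreover, $\widetilde w\in D_p(\Phi)$ if and only if $w\in D_p(\Phi_{\mathcal A})$, where $\Phi_{\mathcal A}(x)=x^{d-1}\Phi(x^d)/b(x)$ is comparable to the function in \cite[Table 1]{GHSV}. Applied to $(\widetilde w,\widetilde v)$, Theorems \ref{th1} and \ref{th2} therefore solve Problems \ref{Pb1} and \ref{Pb2} for all these operators.

\end{document}
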